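\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cou}{\mathcal{C}}
\newcommand{\dis}{\mathcal{D}}
\newcommand{\bh}{\mathsf{h}}
\newcommand{\bc}{\mathsf{c}}
\newcommand{\oH}{\mathsf{H}}
\newcommand{\oC}{\mathsf{C}}
\newcommand{\oF}{\mathsf{F}}

\title{Inventory accumulation and a stopped random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider Sheffield's hamburger-cheeseburger model, in which two products are kept in one stack and a fraction $p$ of the orders take whichever product is on top. Sheffield proved that the total inventory and the discrepancy between the products scale to independent Brownian motions, with variances $1$ and $\max\{1-2p,0\}$.

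We give a short, self-contained proof of this theorem for every $p\in[0,1]$. The estimates come from the first three moments of one stopped simple random walk and from the law of large numbers. No comparison of stacks, concentration inequality, Markov chain drift criterion or conditioned walk is needed.
\end{abstract}

\section{Introduction}

A hamburger-cheeseburger word is a sequence of letters, each of which either puts one of two types of burger on a stack or orders a burger from it. Some orders name a type. The others are flexible and take the burger on top.

Sheffield \cite{She} introduced these words to encode critical Fortuin--Kasteleyn planar maps. His main theorem says that the walk recording the inventory of a random word scales to a planar Brownian motion, which becomes degenerate when the fraction $p$ of flexible orders reaches $1/2$. Together with \cite{DMS}, this gives convergence of the maps to Liouville quantum gravity in the peanosphere sense for $p<1/2$. It is also the starting point of finer results such as \cite{BLR,GMS}.

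We state the theorem in Section~\ref{s.setup} and prove it in Section~\ref{s.proofs}. As in \cite{She}, we read the word backward until a burger survives, and we stop the net number of orders, a simple random walk, at that time. Let $\theta\ge0$ be the amount by which optional stopping fails. The first three moments of the stopped walk bound the second and fourth moments of the discrepancy. These bounds give tightness, and they show that the variance after $n$ steps is at least $(1-2p)n$ for every $p$. If $\theta=0$, the same moments show that the variance is asymptotic to $(1-2p)n$ and that increments are asymptotically independent. If $\theta>0$, the law of large numbers shows that the discrepancy is negligible. In either case the limiting variance has to be $\max\{1-2p,0\}$, so we never need to compute $\theta$.

The stopping time, the dichotomy and the method for the second moment are Sheffield's. What is new is the fourth moment calculation, the direct treatment of each of the two cases, and the use of the lower bound on the variance to finish. These replace Sections 3.2--3.5 of \cite{She}. No result about the model is assumed. An appendix compares the argument with earlier ones and gives further credits.

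\section{Inventory trajectories: the model and the theorem}\label{s.setup}

\subsection{Defining reduced words}

Fix $p\in[0,1]$. The letters $\bh,\bc$ stand for a hamburger and a cheeseburger, $\oH,\oC$ for orders of these two types, and $\oF$ for a flexible order. Let $(X(k))_{k\in\Z}$ be independent letters, equal to $\bh,\bc,\oH,\oC,\oF$ with probabilities
\[
\tfrac14,\quad \tfrac14,\quad \tfrac{1-p}4,\quad \tfrac{1-p}4,\quad \tfrac p2 .
\]
For integers $a\le b$, start with an empty stack at time $a$ and read $X(a+1),\dots,X(b)$ in turn. A burger is placed on top. An order removes the highest burger that suits it, and if there is none it stays unfilled forever. The \emph{reduced word} $X(a,b]$ lists the unfilled orders and then the surviving burgers. For example, $\bh\,\oC\,\bc\,\oF\,\oC$ reduces to $\oC\,\oC\,\bh$.

\begin{proposition}\label{p.consistent}
Let $a'\le a$. The burgers produced after time $a$ are removed by the same orders whether we start at time $a$ or at time $a'$.
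\end{proposition}

\begin{proof}
The older burgers lie below the newer ones, so an order takes an older burger only when no newer one suits it. The claim follows by induction on time.
\end{proof}

In particular, if $X(a,b]$ contains a burger, then so does $X(a',b]$ for every $a'\le a$, and the top burger is the same. Put
\[
J=\inf\{j\ge1: X(-j,0]\text{ contains a burger}\}.
\]
Lemma~\ref{l.stopped}, whose proof only counts letters, shows that $J<\infty$ almost surely. So almost surely every time $k$ has a well defined \emph{top burger}, namely the top burger of $X(a,k]$ for all sufficiently negative $a$. This is the burger that a flexible order at time $k+1$ takes. Write $\sigma_k=1$ if it is a hamburger and $\sigma_k=-1$ otherwise.

\subsection{Defining the walk: main theorem}

\begin{definition}
The \emph{count} $\cou_k$ and the \emph{discrepancy} $\dis_k$, for $k\in\Z$, vanish at $k=0$ and have the following increments:
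\[
\begin{array}{c|ccccc}
X(k) & \bh & \bc & \oH & \oC & \oF\\ \hline
\cou_k-\cou_{k-1} & 1 & 1 & -1 & -1 & -1\\
\dis_k-\dis_{k-1} & 1 & -1 & -1 & 1 & -\sigma_{k-1}
\end{array}
\]
We set $A_k=(\dis_k,\cou_k)$ and extend $A$ to $\R$ by linear interpolation.
\end{definition}

This is the process of \cite[Definition 2.4]{She}. The count is a simple random walk, and three further properties are immediate.
\begin{enumerate}
\item The increments of $A$ are stationary, and $A_k-A_{k-1}$ depends only on the letters up to time $k$.
\item Exchanging the two types of burger (and of order) preserves the law of $X$, fixes $\cou$ and changes the sign of $\dis$.
\item The increments at a burger and at the order that removes it cancel. Hence $A_b-A_a$ is the sum of the increments at the letters that remain in $X(a,b]$.
\end{enumerate}

\begin{theorem}[{Sheffield \cite[Theorem 2.5]{She}}]\label{t.main}
Let $p\in[0,1]$ and $\alpha=\max\{1-2p,0\}$. As $\epsilon\to0$,
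\[
(\epsilon A_{t/\epsilon^2})_{t\in\R}\ \longrightarrow\ (B^1_{\alpha t},B^2_t)_{t\in\R}
\]
in law, for the topology of uniform convergence on compact intervals. Here $B^1$ and $B^2$ are independent standard two-sided Brownian motions.
\end{theorem}

For $p=0$ this is Donsker's theorem. For $p>0$ the difficulty is that a flexible order may take a burger produced long before.

\section{Inventory trajectories: moment bounds and proofs}\label{s.proofs}

Besides the strong law of large numbers and basic facts about simple random walk, we use two textbook results. \textbf{Kolmogorov's criterion} says that a family of continuous processes $Z:\R\to\R^2$ with $Z_0=0$ and $\E|Z_t-Z_s|^4\le K(t-s)^2$, for a common constant $K$, is tight for uniform convergence on compact intervals. \textbf{L\'evy's theorem} says that a continuous $\R^2$-valued process with independent increments has Gaussian increments. See \cite[Corollary 16.9 and Theorem 13.4]{Kal}.

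\subsection{A stopped random walk}

Reveal the letters in the order $X(0),X(-1),\dots$. In this filtration $J$ is a stopping time, and
\[
W_j:=1+\cou_{-j}=1+\#\{\text{orders in }X(-j,0]\}-\#\{\text{burgers in }X(-j,0]\}
\]
is a simple random walk started at $1$. We make two observations.
\begin{enumerate}
\item[(a)] If $j<J$, then $X(-j,0]$ consists of $W_j-1$ orders.
\item[(b)] If $J<\infty$, then $X(-J,0]$ consists of the burger $X(-J+1)$ and $W_J$ orders, all for the opposite type. Indeed, no later burger survives, by Proposition~\ref{p.consistent} and the minimality of $J$. The survivor $X(-J+1)$ was available throughout, so no order that it suits can be unfilled.
\end{enumerate}
In particular $W_{n\wedge J}\ge0$. Define $\theta_n=\E[W_n1_{J>n}]$.

\begin{lemma}\label{l.stopped}
The sequence $\theta_n$ decreases from $\theta_0=1$ to a limit $\theta\ge0$. Almost surely $J<\infty$, and $\E[W_J]=1-\theta$. Moreover,
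\begin{equation}\label{e.J}
\E[n\wedge J]\le \E[W_{n\wedge J}^2]\le\Bigl(1+3\sum_{k<n}\theta_k\Bigr)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
A step of the walk from $w$ changes $w$, $w^2$ and $w^3$ on average by $0$, $1$ and $3w$. Summing over the steps before time $n\wedge J$ gives
\begin{equation}\label{e.three}
\E[W_{n\wedge J}]=1,\qquad
\E[W_{n\wedge J}^2]=1+\E[n\wedge J],\qquad
\E[W_{n\wedge J}^3]=1+3\sum_{k<n}\theta_k .
\end{equation}
The first identity says that $\theta_n=1-\E[W_J1_{J\le n}]$, which is nonincreasing in $n$. The Cauchy--Schwarz inequality $\E[V^2]^2\le\E[V]\,\E[V^3]$, for $V=W_{n\wedge J}\ge0$, gives \eqref{e.J}. Hence $n\,\Prob[J=\infty]\le\sqrt{1+3n}$ for all $n$, so $J$ is almost surely finite. Monotone convergence now gives $\E[W_J]=1-\theta$.
\end{proof}

\subsection{A calculation of two moments}

Write $v_n=\E[\dis_n^2]$.

\begin{lemma}\label{l.moments}
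For every $p\in[0,1]$ and $n\ge0$,
\begin{equation}\label{e.var}
1-2p\ \le\ v_{n+1}-v_n\ \le\ 1-2p+2p\theta_n,
\end{equation}
and $\E[\dis_n^4]\le6n^2$.
\end{lemma}

\begin{proof}
We measure the discrepancy in the direction of the top burger. Let
\[
U_n=\sigma_0(\dis_0-\dis_{-n}),\qquad \xi=\sigma_0(\dis_1-\dis_0).
\]
Given the letters up to time $0$, the sign $\xi=\pm1$ has mean $-p/2$: it equals $-1$ if $X(1)=\oF$, and the other four letters cancel in pairs. By stationarity, $|\dis_n|$ has the law of $|U_n|$ and $|\dis_{n+1}|$ has the law of $|U_n+\xi|$. Expanding the powers,
\begin{align}
v_{n+1}-v_n&=1-p\,\E[U_n],\label{e.second}\\
\E[\dis_{n+1}^4]-\E[\dis_n^4]&=1+6v_n-2p\,\E[U_n]-2p\,\E[U_n^3].\label{e.fourth}
\end{align}

Observations (a) and (b) give
\begin{equation}\label{e.U}
|U_n|\le W_n-1\quad\text{if }n<J,\qquad\qquad U_J=1+W_J,
\end{equation}
the latter because a burger and an order for the opposite type move $\dis$ in the same direction. On the event $J=j$ with $j\le n$ we therefore have
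\[
U_n=1+W_j+\sigma_0(\dis_{-j}-\dis_{-n}).
\]
This event, and the values of $W_j$ and $\sigma_0$ on it, are determined by $X(-j+1),\dots,X(0)$. The variable $\dis_{-j}-\dis_{-n}$ is symmetric and independent of those letters. So, conditionally on them, $U_n$ is symmetric about $1+W_j>0$. Its conditional mean is then $1+W_j$, and its conditional third moment is positive.

Since $\E[1+W_{n\wedge J}]=2$, it follows that
\begin{equation}\label{e.mean}
\E[U_n]=\E[(1+W_J)1_{J\le n}]+\E[U_n1_{J>n}]=2-\E[(1+W_n-U_n)1_{J>n}].
\end{equation}
By \eqref{e.U}, the last expectation lies in $[0,2\theta_n]$. Inserting this in \eqref{e.second} proves \eqref{e.var}. Since $\theta_n\le1$, we also see that $\E[U_n]\ge0$ and $v_n\le n$.

For the third moment, we discard the event $J\le n$ and use \eqref{e.U} and \eqref{e.three}:
\[
\E[U_n^3]\ge-\E[W_n^31_{J>n}]\ge-\E[W_{n\wedge J}^3]\ge-(1+3n).
\]
The right side of \eqref{e.fourth} is thus at most $12n+3$. Summing gives $\E[\dis_n^4]\le6n^2$.
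\end{proof}

\subsection{The two phases}

When $\theta=0$, few flexible orders in a long interval reach back before its start.

\begin{lemma}\label{l.zero}
Suppose that $\theta=0$. For integers $a<b$ there is a function $\hat A(a,b)$ of the letters $X(a+1),\dots,X(b)$ such that
\begin{equation}\label{e.local}
\E\bigl|A_b-A_a-\hat A(a,b)\bigr|=o\bigl(\sqrt{b-a}\bigr)\qquad\text{as }b-a\to\infty .
\end{equation}
\end{lemma}

\begin{proof}
Let $\hat A(a,b)$ be the sum of the increments $A_k-A_{k-1}$ over those $k\in(a,b]$ for which $X(a,k-1]$ contains a burger. The letters in $(a,b]$ determine which $k$ these are. They also determine $\sigma_{k-1}$, and hence the increment, for each such $k$. The expected number of omitted terms is
\[
\sum_{i=0}^{b-a-1}\Prob[J>i]=\E[(b-a)\wedge J].
\]
This is $o(\sqrt{b-a})$ by \eqref{e.J}, because $\theta_k\to0$.
\end{proof}

When $\theta>0$, the past splits into independent pieces along which the count has a drift and the discrepancy has none.

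\begin{lemma}\label{l.positive}
Suppose that $\theta>0$. Then $\dis_n/\sqrt n\to0$ in probability.
\end{lemma}

\begin{proof}
For $b\in\Z$, let $\rho(b)$ be the largest $a<b$ such that $X(a,b]$ contains a burger, so that $\rho(0)=-J$. Call $\{b,\rho(b),\rho^2(b),\dots\}$ the \emph{orbit} of $b$. Since $J$ is a stopping time for the backward reading, the orbit cuts the letters up to time $b$ into i.i.d.\ pieces. By \eqref{e.U}, the increments of $A$ across these pieces are i.i.d.\ copies of
\[
A_0-A_{-J}=\bigl(\sigma_0(1+W_J),\,1-W_J\bigr).
\]
By Lemma~\ref{l.stopped} and symmetry, this vector is integrable with mean $(0,\theta)$. Fix $\eta>0$. The strong law of large numbers shows that
\[
K_b:=\sup\bigl\{|\dis_b-\dis_a|-\eta(\cou_b-\cou_a): a\text{ in the orbit of }b\bigr\}
\]
is almost surely finite. Its law does not depend on $b$.

We now find a time common to the orbits of $0$ and $n$. Let $M_n=\max_{0\le k\le n}|\cou_k|$, and let $a$ be the largest negative integer with $\cou_a=-M_n-1$, which exists by recurrence. For every $s\in(a,n]$ we have $\cou_s>\cou_a$. Thus $X(a,s]$ contains a burger, and $\rho(s)\ge a$. The orbits of $0$ and $n$ therefore cannot jump over $a$, so both contain it. Hence
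\[
|\dis_n|\le|\dis_n-\dis_a|+|\dis_0-\dis_a|\le K_n+K_0+\eta(3M_n+2).
\]
Divide by $\sqrt n$. The term $(K_n+K_0)/\sqrt n$ tends to zero in probability, the sequence $M_n/\sqrt n$ is tight, and $\eta$ is arbitrary.
\end{proof}

\subsection{Proof of Theorem \ref{t.main}}

Write $A^\epsilon_t=\epsilon A_{t/\epsilon^2}$. Lemma~\ref{l.moments}, stationarity and the bound $\E[\cou_n^4]\le3n^2$ give a constant $K$ such that
\[
\E|A_t-A_s|^4\le K(t-s)^2\qquad\text{for all real }s,t.
\]
(Round $s$ and $t$ to integers if $|t-s|\ge1$, and use that $A$ is $\sqrt2$-Lipschitz otherwise.) The same bound holds for every $A^\epsilon$. So the family $(A^\epsilon)$ is tight, and for fixed $s,t$ the variables $|A^\epsilon_t-A^\epsilon_s|^2$ are uniformly integrable.

We claim that $v_n/n\to\alpha$ and that an approximation as in \eqref{e.local} always exists.
\begin{enumerate}
\item If $\theta=0$, then $v_n/n\to1-2p$ by \eqref{e.var}. This limit is nonnegative, so it equals $\alpha$. Lemma~\ref{l.zero} gives \eqref{e.local}.
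\item If $\theta>0$, then $v_n/n\to0$ by Lemma~\ref{l.positive} and uniform integrability. Since $v_n\ge(1-2p)n$ by \eqref{e.var}, we have $1-2p\le0$, so the limit again equals $\alpha$. Now \eqref{e.local} holds with $\hat A(a,b)=(0,\cou_b-\cou_a)$.
\end{enumerate}

Let $Z$ be a limit in law of $A^\epsilon$ along a sequence $\epsilon\to0$. Fix $t_0<\dots<t_m$ and put $n_i=\lfloor t_i/\epsilon^2\rfloor$. By \eqref{e.local}, the increments $A^\epsilon_{t_i}-A^\epsilon_{t_{i-1}}$ differ by $o(1)$ in $L^1$ from the variables $\epsilon\hat A(n_{i-1},n_i)$. These are independent, since they depend on disjoint sets of letters. So the continuous process $Z$ has independent increments, and by L\'evy's theorem they are Gaussian.

Uniform integrability lets us compute their first two moments from those of $A^\epsilon$. For $s<t$, the two coordinates of $Z_t-Z_s$ have mean zero and variances $\alpha(t-s)$ and $t-s$. They are uncorrelated because $(\dis,\cou)$ and $(-\dis,\cou)$ have the same law. Since $Z_0=0$, the process $Z$ has the law of $(B^1_{\alpha t},B^2_t)_{t\in\R}$. This identifies every subsequential limit and proves the theorem. \qed

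\begin{remark}
On the way to the theorem, Sheffield also computes the mean length $\chi=2-\theta$ of $X(-J,0]$ \cite[Lemma 3.1]{She}. We did not need it, but it is easily recovered. If $\theta=0$, then $\chi=2$ and $p\le1/2$. Suppose that $\theta>0$, so that $v_n=o(n)$, and let $1\le m<n$. On $\{J>n\}$ we have $|U_n|\le W_m+|\dis_{-m}-\dis_{-n}|$, and the last term is independent of the event $\{J>m\}$. By \eqref{e.J}, $\E[W_{m\wedge J}^2]\le2\sqrt m$ and $\Prob[J>k]\le2/\sqrt k$ for $k\ge1$. Cauchy--Schwarz then gives
\[
\E\bigl[|U_n|1_{J>n}\bigr]\le2(m/n)^{1/4}+2(v_{n-m}/m)^{1/2}.
\]
Taking $m=\lceil\eta n\rceil$ with $\eta$ small shows that the left side tends to zero. By \eqref{e.second} and \eqref{e.mean}, $v_{n+1}-v_n\to1-p\chi$, and this limit must vanish. So $\chi=\min\{2,1/p\}$ in all cases.
\end{remark}

\appendix
\section{Background: comparison with earlier arguments}

The closest earlier work is the original proof \cite[Section 3]{She}. From it we have taken the time $J$, the distinction between $\chi=2$ and $\chi<2$, and the expansion of the variance at the top burger (Section 3.1 there). We have also taken the decomposition of the past into copies of the piece cut off by $J$ (Section 3.3), the idea of comparing times $0$ and $n$ by stationarity (Section 3.5), and the principle that a scarcity of unfilled flexible orders makes increments independent (Section 3.6). The proofs differ in three places.

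First, \cite{She} obtains tightness and uniform integrability from a monotone coupling of stacks, martingale concentration and a reflection argument (Section 3.4 there). Here both follow from \eqref{e.fourth}, which is estimated in the same way as the variance.

Second, \cite{She} relates $\chi$ to the composition of the stack and to the number of unfilled flexible orders through forward and backward excursion words. This requires a drift criterion and the equivalence of five integrability conditions (Sections 3.2 and 3.3). Here the Cauchy--Schwarz bound \eqref{e.J} treats one phase and the meeting of two orbits treats the other.

Third, to exclude $\chi<2$ when $p<1/2$, \cite{She} shows that the error term $\E[|U_n|1_{J>n}]$ vanishes, using a walk conditioned to stay positive and a change of measure (Section 3.5). Here the sign of the last term in \eqref{e.mean} is enough.

Mao and Zhou \cite{MZ} extend the theorem to more than two products by following Sheffield's strategy. Gwynne, Kassel, Miller and Wilson \cite{GKMW} adapt his variance calculation to a variant of the model. At $p=1/2$, Da Silva, Hu, Powell and Wong \cite{DHPW} use an exact solution of a loop model to prove a finer limit theorem, in which the discrepancy has order $\sqrt n/\log n$; our method does not give this.

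A recent preprint \cite[Sections 2 and 3]{OAI} on finite maps with $p>1/2$ contains the upper bound in \eqref{e.var}, with the same proof, and uses it to show that $\theta>0$ in that range. It also uses the fact that backward first passage times of the count lie on the orbit of the starting time. It does not reprove Theorem~\ref{t.main}. Finally, the connection between the failure of optional stopping and an $n^{-1/2}$ tail for the stopping time is classical \cite{AGY,GN}, and \eqref{e.J} is an elementary form of one direction of it.

\end{document}
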